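\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\range}{range}

\title{Query-Optimal Low-Rank Approximation\\ from Length-Squared Samples}
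\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frieze, Kannan and Vempala (FOCS, 1998) proved that a matrix $A$ can be approximated in time independent of its size. Given length-squared sampling access, their algorithm makes $\mathrm{poly}(k/\eps)$ queries and names $k$ linear combinations of rows that give a rank-$k$ approximation with additive error $\eps\|A\|_F^2$. Later techniques lower the polynomial to $\tO(k^2/\eps^4)$, but its true degree was unknown.

We determine it. We give an algorithm that makes $\tO(k^2/\eps^2)$ queries, uses $\tO(k/\eps)$ rows in its output, and runs in time $\tO((k/\eps)^\omega)$. We also prove that every algorithm with this form of output, adaptive or not, needs $\Omega(k^2/\eps^2)$ queries and $\Omega(k/\eps)$ rows. The same bounds hold for bounded matrices under plain entry queries.

The algorithm starts from an idea of Bakshi, Chepurko and Woodruff: sketch to constant accuracy at rank $k/\eps$, and then search for the rank-$k$ solution inside the resulting subspace. We carry out this search within the cost of the first sketch, by a multilevel estimator for the resolvent of $A^\top A$.
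\end{abstract}

\section{Introduction}

A low-rank approximation summarizes a matrix by a few directions, and computing one is a basic step in principal component analysis, clustering and recommendation. In general it requires reading the whole matrix. Frieze, Kannan and Vempala \cite{FKV04} showed that this can be avoided if one accepts additive error and can sample rows, and entries within a row, with probability proportional to their squared length. For $A\in\R^{m\times n}$, their algorithm outputs a list of row indices and coefficients, that is, a matrix $W\in\R^{m\times k}$ with few nonzero rows, such that
\begin{equation}\label{eq:goal}
\|A-AVV^\top\|_F^2\le\|A-A_k\|_F^2+\eps\|A\|_F^2,\qquad V=A^\top W .
\end{equation}
Here $A_k$ is a best rank-$k$ approximation. The number of queries depends only on $k$ and $\eps$. Any row of $V$ can be computed afterwards by reading one column of $A$ at the listed rows.

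Their algorithm reads a sampled square submatrix of side $O(k^4/\eps^3+k^2/\eps^4)$. Drineas, Kannan and Mahoney \cite{DKM06} use side $O(k^2/\eps^4)$. Matrix concentration, as in \cite{RV07} and in the projection-cost preserving sketches of \cite{CMM17}, brings the side down to $\tO(k/\eps^2)$. This gives $\tO(k^2/\eps^4)$ queries, the best bound we can extract from the literature. There is evidence that one sampled submatrix cannot do better in $\eps$. Bakshi, Chepurko and Jayaram \cite{BCJ20} show that it needs $\Omega(1/\eps^4)$ entries for the related task of estimating $\|A_k\|_F^2$.

The model received new attention when Tang \cite{Tan19} used the algorithm of \cite{FKV04} to dequantize quantum recommendation systems, because its exponents then limit the possible quantum speedup. A line of work has reduced such exponents for singular value transformation, regression and sampling \cite{CGL20,CCH22,BT24}, with bounds that involve singular value thresholds or polynomial degrees. Another line estimates eigenvalues \cite{BDD24,SW25,MWW26} and eigenvectors \cite{BMR26,MW26} by sampling. Neither determines the cost of \eqref{eq:goal}. We ask for the optimal polynomial in the theorem of Frieze, Kannan and Vempala.

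Our starting point is the work of Bakshi, Chepurko and Woodruff \cite{BCW20} on a different problem, relative-error approximation of a positive semidefinite (PSD) matrix from $\tO(nk/\eps)$ entries. They replace an accurate sketch at rank $k$ by a constant-accuracy spectral sketch at rank $k/\eps$. The weak sketch cannot identify the solution, but it yields a structured subspace that contains one, and a second stage extracts it. Their second stage reads $\tO(k^2/\eps^6)$ entries to choose the $k$ directions and assumes an explicit basis of the subspace. That cost is of lower order for them. For us it would be the whole cost, and we cannot afford to write down a basis.

\subsection{Our Results}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Queries} & \textbf{Rows in the output}\\ \hline
\cite{FKV04} & $O(k^8/\eps^6+k^4/\eps^8)$ & $O(k^4/\eps^3+k^2/\eps^4)$\\
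\cite{DKM06} & $O(k^4/\eps^8)$ & $O(k^2/\eps^4)$\\
Implicit in \cite{CMM17} & $\tO(k^2/\eps^4)$ & $\tO(k/\eps^2)$\\ \hline
Theorem \ref{thm:main} & $\tO(k^2/\eps^2)$ & $\tO(k/\eps)$\\
Theorem \ref{thm:lower} & $\Omega(k^2/\eps^2)$ & $\Omega(k/\eps)$\\ \hline
\end{tabular}
\caption{The cost of \eqref{eq:goal}. The notation $\tO$ hides powers of $\log(k/\eps)$ only.}
\end{table}

Our main result is the following algorithm.

\medskip\noindent\textbf{Theorem \ref{thm:main}} \textit{(Informal Upper Bound.) Given length-squared access to any matrix $A$, one can achieve \eqref{eq:goal} with probability $99/100$ using $\tO(k^2/\eps^2)$ queries and $\tO((k/\eps)^\omega)$ time. The output $W$ has $\tO(k/\eps)$ nonzero rows.}

\begin{remark}
As in \cite{FKV04}, the algorithm needs neither column norms nor any assumption on the singular values. It also works when the sampling probabilities come from an entrywise upper bound on $A$. In particular, if $|A_{ij}|\le1$, it achieves additive error $\eps mn$ from $\tO(k^2/\eps^2)$ plain entry queries.
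\end{remark}

Both exponents are optimal, jointly in $k$ and $\eps$.

\medskip\noindent\textbf{Theorem \ref{thm:lower}} \textit{(Informal Lower Bound.) Any algorithm that outputs $W$ satisfying \eqref{eq:goal} with probability $2/3$ makes $\Omega(k^2/\eps^2)$ queries, even for sign matrices and even if $W$ may be dense.}

\begin{remark}
The two bounds differ by a factor $O(\log^8(k/\eps))$, which we have not tried to reduce. The lower bound is for the output format of \cite{FKV04}, namely $k$ linear combinations of rows. We make no claim about other ways of describing an approximation.
\end{remark}

\section{Technical Overview}

\subsection{Query-Optimal Low-Rank Approximation}

Let $\|A\|_F=1$, $\Sigma=A^\top A$ and $\lambda\approx\eps/k$. We may lose $O(\lambda)$ in each of $k$ directions, and we may make $\tO(1/\lambda^2)$ queries. Logarithms are ignored in this section.

\paragraph{The weak sketch.} Following \cite{BCW20}, we sample $1/\lambda$ rows and $1/\lambda$ columns. Let $\tau$ be the larger of $\lambda$ and the $k$-th squared singular value of this sketch. At scale $\tau$ the sketch has relative error $\eta\approx\sqrt{\lambda/\tau}$. Its singular vectors split $\R^n$ into high, middle and low subspaces, according to whether $\Sigma$ is well above, near or well below $\tau$. Keeping the high subspace and discarding the low one loses only $O(k\eta^2\tau)=O(\eps)$.

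The remaining directions must be chosen from the middle subspace, whose dimension can be $1/\tau$. Here an error $\eta$ costs $k\eta\tau$, which can be $\sqrt\eps$, so we need relative error $\eta^2$. One sketch with this accuracy can have side $k/\eps^2$. However, a sketch of side $1/\tau$ has constant relative error, and $\eta^{-4}$ such sketches cost only $\eta^{-4}\tau^{-2}=1/\lambda^2$. We would like to average them.

\paragraph{What to average.} Let $X$ be the basis of middle directions proposed by the weak sketch. It is a combination of $1/\lambda$ rows, so a small sketch must subsample $X$ as well. This adds noise along the top singular vectors of $A$, which can swamp both $X^\top X$ and $X^\top\Sigma X$. We estimate instead
\[
\Phi_\mu=X^\top(\Sigma+\mu I)^{-1}X,\qquad\mu\in\{\tau,2\tau\}.
\]
The resolvent damps exactly the noisy directions. Since $(x+\tau)/(x+2\tau)$ increases with $x$, the generalized eigenvectors of $(\Phi_{2\tau},\Phi_\tau)$ still order the middle directions correctly. This selection rule is in the spirit of harmonic Ritz vectors \cite{Mor91}.

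\paragraph{Removing the bias.} A sketched inverse is biased, so averaging alone fails. We use antithetic multilevel Monte Carlo \cite{Gil08,GS14,BG15}, with one index for rows and one for columns as in \cite{HNT16}. Compare the estimate from a sample of size $2^\beta/\tau$ with the mean of the estimates from its two halves. The first-order errors cancel, so the difference has size $2^{-\beta}$. It costs $4^\beta/\tau^2$ queries, and we need only $4^{-\beta}\eta^{-4}$ copies of it. Every level therefore costs $1/\lambda^2$, and logarithmically many levels remove the bias.

\subsection{Lower Bound}

We hide a vector in $\R^k$ behind each row and each column of a random sign matrix, and bias each entry by about $\sqrt\eps$ towards the sign of their inner product. Length-squared sampling is then uniform, and an entry reveals $O(\eps)$ nats however it is chosen. A good $W$ must correlate with the hidden row vectors, and we show that this takes $\Omega(k^2/\eps)$ nats. Bounding an adaptively chosen correlation by mutual information follows Russo and Zou \cite{RZ16}.

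\section{Preliminaries and Notation}

We write $M_{i,*}$ and $M_{*,j}$ for rows and columns, $\|M\|$ for the spectral norm, and $\eig_i(M)$ for the $i$-th largest eigenvalue. For PSD $M$ let $\|x\|_M^2=x^\top Mx$. The relation $M'\approx_\gamma M$ means $(1-\gamma)M\preceq M'\preceq(1+\gamma)M$. It implies $|x^\top(M'-M)y|\le\gamma\|x\|_M\|y\|_M$. The orthogonal projection onto a subspace $\cV$ is $\Pi_\cV$. Arithmetic is exact, and a product, inverse or symmetric eigendecomposition of order $d$ is charged $\tO(d^\omega)$ operations, where $\omega$ is the matrix multiplication exponent.

\begin{definition}[Length-Squared Access]
Let $\bar A$ be a \emph{majorant} of $A$, meaning $|A_{ij}|\le|\bar A_{ij}|$ for all $i,j$. One query returns one of the following: an entry of $A$ or $\bar A$; a row norm or the Frobenius norm of $\bar A$; an index $i$ drawn with probability proportional to $\|\bar A_{i,*}\|^2$; or, for a given $i$, an index $j$ drawn with probability proportional to $\bar A_{ij}^2$.
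\end{definition}

The standard case is $\bar A=A$. For bounded matrices, $\bar A$ is the all-ones matrix. A \emph{column sample} of size $c$ from a distribution $q$ on $[n]$ is an $n\times c$ matrix $T$ with independent columns, each equal to $e_j/\sqrt{cq_j}$ with probability $q_j$.

\begin{lemma}[Ridge Sampling, {\cite[Lemma 1]{Oli10}}]\label{lem:ridge}
Let $y_1,\dots,y_c$ be independent copies of a random vector $y$ with $\|y\|^2\le b$ and $\E yy^\top=M$. For $\mu>0$ and $0<\gamma\le1$, we have $\frac1c\sum_iy_iy_i^\top+\mu I\approx_\gamma M+\mu I$ except with probability $4c^2\exp(-c\mu\gamma^2/(24b))$.
\end{lemma}

This is the cited dimension-free bound applied to $(M+\mu I)^{-1/2}y$.

\begin{lemma}[Matrix Hoeffding, {\cite[Theorem 1.3]{Tro12}}]\label{lem:hoeff}
Let $Y_i$ be independent, mean-zero, symmetric $d\times d$ matrices with $Y_i^2\preceq M_i$ for fixed $M_i$. Then $\Pr[\|\sum_iY_i\|\ge t]\le2d\exp(-t^2/(8\sigma^2))$, where $\sigma^2=\|\sum_iM_i\|$.
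\end{lemma}

For a positive definite $2\times2$ block matrix $K$, let $\Sc(K)=K_{22}-K_{21}K_{11}^{-1}K_{12}$. We have $z^\top\Sc(K)z=\min_x\|(x,z)\|_K^2$, so $K'\approx_\gamma K$ implies $\Sc(K')\approx_\gamma\Sc(K)$.

\begin{lemma}[Cancellation at the Midpoint]\label{lem:mid}
If $K\pm D\approx_\gamma K$ with $\gamma\le1/2$, then
\[
\bigl\|\Sc(K)-\tfrac12\Sc(K+D)-\tfrac12\Sc(K-D)\bigr\|\le2\gamma^2\|\Sc(K)\| .
\]
\end{lemma}
\begin{proof}
Write $K=N^\top N$ with $N$ block upper triangular, and $D=N^\top D'N$, so that $\|D'\|\le\gamma$. The variational formula gives $\Sc(N^\top MN)=N_{22}^\top\Sc(M)N_{22}$. Now $\Sc(I\pm D')=I\pm D'_{22}-D'_{21}(I\pm D'_{11})^{-1}D'_{12}$. The middle terms cancel in the average, and each last term has norm at most $2\gamma^2$.
\end{proof}

\section{Low-Rank Approximation from Length-Squared Samples}

\begin{theorem}[Query-Optimal Low-Rank Approximation]\label{thm:main}
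Let $1\le k\le n$ and $0<\eps<1$. Given length-squared access to $A\in\R^{m\times n}$ with majorant $\bar A$, Algorithm 3 makes $O((k/\eps)^2\log^8(2k/\eps))$ queries. It outputs $W\in\R^{m\times k}$ with $O((k/\eps)\log(2k/\eps))$ nonzero rows such that, with probability at least $99/100$, the matrix $V=A^\top W$ satisfies
\[
\|A-AVV^\top\|_F^2\le\|A-A_k\|_F^2+\eps\|\bar A\|_F^2 .
\]
Its running time is $\tO((k/\eps)^\omega)$.
\end{theorem}

Scale so that $\|\bar A\|_F=1$, and put
\[
p_i=\|\bar A_{i,*}\|^2,\qquad\Sigma=A^\top A,\qquad\lambda=\frac{\eps}{C_0k},\qquad\ell=\ln(1/\lambda).
\]
We first fix small absolute constants $\eta_0,\kappa>0$, then a large constant $C_1$, and finally a large $C_0$. In particular $\lambda$ is as small as we need. The constants hidden in our error bounds do not depend on these four choices, so it suffices to prove additive error $O(k\lambda)$.

\subsection{Weak Sketches to Structured Subspaces}

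\begin{mdframed}[frametitle={Algorithm 1: Weak Sketch}]
\begin{enumerate}
\item Let $s=\lceil C_1\ell/\lambda\rceil$. Let $R$ have $s$ independent rows, each equal to $A_{i,*}/\sqrt{sp_i}$ with probability $p_i$. Let $\bar R$ consist of the same scaled rows of $\bar A$. Only the indices are stored.
\item Draw a column sample $T$ of size $s$ from $q_j=\|\bar R_{*,j}\|^2$. Read $RT$ and form $\widehat G=RTT^\top R^\top$.
\item Let $\tau$ be the least integer power of $2$ that is at least $\max\{\eig_k(\widehat G),\lambda\}$.
\item Let $U_t$ hold orthonormal eigenvectors of $\widehat G$ for the eigenvalues above $t$, and let $U\in\R^{s\times r}$ hold those for the eigenvalues in $(\tau/16,4\tau]$.
\end{enumerate}
\end{mdframed}

To draw from $q$, pick a uniform row of $\bar R$ and sample an entry in it. Computing $q_j$ takes $s$ queries, so Algorithm 1 makes $O(s^2)$ queries. Since $\tr\widehat G\le1$, we have $\lambda\le\tau\le1$ and $r\le16/\tau$.

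Let $G=RR^\top$ and $\eta=\eta_0\sqrt{\lambda/\tau}$. Apply Lemma \ref{lem:ridge} with $b=1$ to the rows and then to the columns, and take a union bound over the $O(\ell)$ possible values of $\tau$. With probability at least $1-\lambda$,
\begin{equation}\label{eq:weak}
R^\top R+\tau I\approx_\eta\Sigma+\tau I\qquad\text{and}\qquad\widehat G+\tau I\approx_\eta G+\tau I .
\end{equation}
From now on we fix an outcome of Algorithm 1 that satisfies \eqref{eq:weak}. Let $\cV_t=\range(R^\top U_t)$.

\begin{lemma}[Nearly Invariant Subspaces]\label{lem:inv}
Let $t\in\{\tau/16,4\tau\}$, $x\in\cV_t$ and $y\perp\cV_t$. Then
\[
\|x\|_\Sigma^2\ge(1-O(\eta))\,t\|x\|^2,\qquad
\|y\|_\Sigma^2\le(1+O(\eta))\,t\|y\|^2,\qquad
|x^\top\Sigma y|\le O(\eta\sqrt\tau)\,\|x\|_\Sigma\|y\| .
\]
\end{lemma}
\begin{proof}
For $w\in\range(U_t)$ and $w'\perp\range(U_t)$, the second part of \eqref{eq:weak} gives
\begin{equation}\label{eq:G}
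\|w\|_G^2\ge(1-O(\eta))\,t\|w\|^2,\qquad\|w'\|_G^2\le(1+O(\eta))\,t\|w'\|^2 .
\end{equation}
Since $w^\top\widehat Gw'=0$, it also gives
\begin{equation}\label{eq:cross}
|w^\top Gw'|\le\eta\|w\|_{G+\tau I}\|w'\|_{G+\tau I}\le O(\eta\sqrt\tau)\,\|R^\top w\|\,\|w'\| .
\end{equation}
Write $x=R^\top w$ with $w\in\range(U_t)$, and let $w'=Ry$, which is orthogonal to $\range(U_t)$. By Cauchy--Schwarz, $\|w\|_G\|x\|=w^\top Rx\le\|w\|\|Rx\|$ and $\|w'\|^2=y^\top R^\top w'\le\|y\|\|w'\|_G$. Hence \eqref{eq:G} yields
\[
\|Rx\|^2\ge(1-O(\eta))\,t\|x\|^2,\qquad\|Ry\|^2\le(1+O(\eta))\,t\|y\|^2 .
\]
The first part of \eqref{eq:weak} turns these into the first two claims. Finally $x^\top R^\top Ry=w^\top Gw'$, so \eqref{eq:cross} and \eqref{eq:weak} give
\[
|x^\top\Sigma y|\le O(\eta\tau)\|x\|\|y\|+\eta\|x\|_{\Sigma+\tau I}\|y\|_{\Sigma+\tau I}.
\]
By the first two claims this is $O(\eta\sqrt\tau)\|x\|_\Sigma\|y\|$.
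\end{proof}

Define the high, middle and low subspaces
\[
\cH=\cV_{4\tau},\qquad\cM=\cV_{\tau/16}\cap\cH^\perp,\qquad\cL=\cV_{\tau/16}^\perp .
\]
By \eqref{eq:G}, $R^\top$ is injective on $\range(U_{\tau/16})$. So $\dim\cM=r$, and $h:=\dim\cH<k$ because $\eig_k(\widehat G)\le\tau$. Let $\Sigma_\cH=\Pi_\cH\Sigma\Pi_\cH$, define $\Sigma_\cM$ and $\Sigma_\cL$ likewise, and let $\Sigma_0$ be the sum of the three. Lemma \ref{lem:inv} gives
\begin{equation}\label{eq:blocks}
\Sigma_\cH\succeq3\tau\Pi_\cH,\qquad\|\Sigma_\cM\|\le5\tau,\qquad\|\Sigma_\cL\|\le\tau/8 .
\end{equation}
For a vector $v$ with components $v_\cH,v_\cM,v_\cL$ we have
\begin{equation}\label{eq:off}
v^\top(\Sigma-\Sigma_0)v=2v_\cH^\top\Sigma(v_\cM+v_\cL)+2v_\cM^\top\Sigma v_\cL .
\end{equation}
By the same lemma this is at most $O(\eta\sqrt\tau)\|v\|_{\Sigma_0}\|v\|$ in absolute value. Therefore
\begin{equation}\label{eq:pinch}
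\Sigma+\tau I\approx_{O(\eta)}\Sigma_0+\tau I .
\end{equation}
Let $x_1\ge\dots\ge x_r$ be the eigenvalues of $\Sigma_\cM$ on $\cM$, and put $x_i=0$ for $i>r$. The next lemma shows that $\cH$, together with the best $k-h$ directions in $\cM$, is a near-optimal solution.

\begin{lemma}[The Structured Subspace Contains a Solution]\label{lem:contains}
We have $\|A_k\|_F^2\le\tr\Sigma_\cH+\sum_{i\le k-h}x_i+O(k\lambda)$.
\end{lemma}
\begin{proof}
Let $P$ project onto the top $k$ eigenvectors of $\Sigma$, and let $\xi=\tr((I-P)\Sigma_\cH)$. We sum \eqref{eq:off} over these $k$ unit vectors.

By Lemma \ref{lem:inv}, $\Pi_\cH\Sigma(I-\Pi_\cH)=\Sigma_\cH^{1/2}Y$ for a matrix $Y$ of rank at most $h$ and norm $O(\sqrt\lambda)$. This product has trace zero. So the first terms of \eqref{eq:off} sum to
\[
2\tr(P\Sigma_\cH^{1/2}Y)=-2\tr((I-P)\Sigma_\cH^{1/2}Y)\le2\sqrt\xi\,\|Y\|_F\le\xi/2+O(k\lambda).
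\]
Each second term is at most $O(\sqrt{\lambda\tau})\|v_\cL\|\le\frac\tau8\|v_\cL\|^2+O(\lambda)$. With $\Sigma'=\Sigma_0+\frac\tau8\Pi_\cL$ we obtain
\begin{equation}\label{eq:kf}
\|A_k\|_F^2=\tr(P\Sigma)\le\tr(P\Sigma')+\xi/2+O(k\lambda).
\end{equation}

The matrices $R^\top R$ and $G$ have the same nonzero eigenvalues. So \eqref{eq:weak} and \eqref{eq:pinch} give $|\eig_k(\Sigma_0)-\eig_k(\widehat G)|=O(\eta\tau)$. In particular $\Sigma_0$ has fewer than $k$ eigenvalues above $3\tau/2$, and thus $x_{k-h}\le3\tau/2$. Put $\nu=\max\{x_{k-h},\tau/4\}$. By \eqref{eq:blocks}, the block diagonal matrix $\Sigma'-\nu I$ is at least $\Sigma_\cH/2$ on $\cH$ and at most $0$ on $\cL$. Hence
\begin{align*}
\tr(P\Sigma')=k\nu+\tr(P(\Sigma'-\nu I))
&\le k\nu+(\tr\Sigma_\cH-h\nu-\xi/2)+\sum_i\max\{x_i-\nu,0\}\\
&=\tr\Sigma_\cH-\xi/2+\sum_{i\le k-h}\max\{x_i,\tau/4\}.
\end{align*}
If $\eig_k(\widehat G)\le\lambda$, then $\tau<2\lambda$ and each maximum is at most $x_i+\lambda$. Otherwise $\eig_k(\widehat G)>\tau/2$, so $\Sigma_0$ has at least $k$ eigenvalues above $\tau/4$. None of them belongs to $\cL$, so $x_{k-h}>\tau/4$ and each maximum equals $x_i$. Substituting into \eqref{eq:kf} finishes the proof.
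\end{proof}

\subsection{Resolvents to Low-Rank Approximation}

We now show that two $r\times r$ matrices suffice to choose the middle directions. Let
\[
X=R^\top U,\qquad\Phi_\mu=X^\top(\Sigma+\mu I)^{-1}X,\qquad k'=\min\{k-h,r\}.
\]

\begin{lemma}[Selection from Two Resolvents]\label{lem:select}
Suppose that $\widehat\Phi_\mu$ is symmetric and $\|\widehat\Phi_\mu-\Phi_\mu\|=O(\eta^2)$ for $\mu\in\{\tau,2\tau\}$. Let $z_1,\dots,z_{k'}$ be $\widehat\Phi_\tau$-orthonormal solutions of $\widehat\Phi_{2\tau}z=\theta\widehat\Phi_\tau z$ for the $k'$ largest eigenvalues $\theta$. Then $\cZ=\cH+\mathrm{span}(Xz_1,\dots,Xz_{k'})$ satisfies
\[
\|A-A\Pi_\cZ\|_F^2\le\|A-A_k\|_F^2+O(k\lambda).
\]
\end{lemma}
\begin{proof}
Write $X=X_\cH+X_\cM$, where $X_\cH=\Pi_\cH X$ and $X_\cM=\Pi_\cM X$. By \eqref{eq:G}, all singular values of $X$ are $\Theta(\sqrt\tau)$. By \eqref{eq:cross} with $t=4\tau$, we have $\|X_\cH\|=O(\eta\sqrt\tau)$. So the columns of $X_\cM$ form a basis of $\cM$, and its singular values are $\Theta(\sqrt\tau)$.

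We first check that $\Phi_\mu$ sees only the middle block, up to second order. Let $N=\Sigma_0+\mu I$ and $D=N^{-1/2}(\Sigma-\Sigma_0)N^{-1/2}$. Then $\|D\|=O(\eta)$ by \eqref{eq:pinch}, and $\Pi_\cM D\Pi_\cM=0$. The matrices $Y_\cM=N^{-1/2}X_\cM$ and $Y_\cH=N^{-1/2}X_\cH$ have ranges in $\cM$ and $\cH$, and norms $O(1)$ and $O(\eta)$. Expanding $(I+D)^{-1}=I-D+O(\eta^2)$ gives
\[
\Phi_\mu=(Y_\cM+Y_\cH)^\top(I+D)^{-1}(Y_\cM+Y_\cH)=\Psi_\mu+O(\eta^2),\qquad
\Psi_\mu:=X_\cM^\top(\Sigma_\cM+\mu I)^{-1}X_\cM .
\]
All eigenvalues of $\Psi_\mu$ are $\Theta(1)$ by \eqref{eq:blocks}. Thus $\widehat\Phi_\mu\approx_{O(\eta^2)}\Psi_\mu$, and in particular $\widehat\Phi_\mu\succ0$.

The generalized eigenvalues of $(\Psi_{2\tau},\Psi_\tau)$ are $\theta_i=(x_i+\tau)/(x_i+2\tau)$, in decreasing order. By the Courant--Fischer theorem, those of $(\widehat\Phi_{2\tau},\widehat\Phi_\tau)$ differ from them by $O(\eta^2)$. Fix $i\le k'$. Every $z\in\mathrm{span}(z_1,\dots,z_i)$ therefore satisfies $z^\top\Psi_{2\tau}z\ge(\theta_i-O(\eta^2))z^\top\Psi_\tau z$. Scale $z$ so that $y=X_\cM z$ is a unit vector. Then $y^\top g(\Sigma_\cM)y\ge-O(\eta^2/\tau)$, where for $x\ge0$
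\[
g(x)=\frac1{x+2\tau}-\frac{\theta_i}{x+\tau}
=\frac{\tau(x-x_i)}{(x+\tau)(x+2\tau)(x_i+2\tau)}
\le\frac{\tau(x-x_i)}{(x_i+\tau)(x_i+2\tau)^2}.
\]
The inequality holds on both sides of $x_i$ because the denominator increases with $x$. As $x_i\le5\tau$, we conclude that $y^\top\Sigma y\ge x_i-O(\eta^2\tau)\ge x_i-O(\lambda)$.

By Courant--Fischer again, the compression of $\Sigma$ to $\mathrm{span}(X_\cM z_1,\dots,X_\cM z_{k'})$ has $i$-th eigenvalue at least $x_i-O(\lambda)$. The space $\cZ$ is the orthogonal sum of this span and $\cH$. So $\|A\Pi_\cZ\|_F^2\ge\tr\Sigma_\cH+\sum_{i\le k'}x_i-O(k\lambda)$, and Lemma \ref{lem:contains} gives the claim.
\end{proof}

\subsection{Multilevel Resolvent Estimation}

\begin{theorem}[Resolvent Estimation]\label{thm:res}
Let $r\ge1$ and $\mu\in\{\tau,2\tau\}$. Algorithm 2 makes $O(\ell^8/\lambda^2)$ queries and runs in time $\tO(\lambda^{-\omega})$. With probability at least $1-2\lambda$, its output satisfies $\|\widehat\Phi_\mu-\Phi_\mu\|=O(\eta^2)$.
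\end{theorem}

We first define a plain sketch of $\Phi_\mu$. Let $\pi_a=\frac1{2s}+\frac1{2r}\|U_{a,*}\|^2$ for $a\in[s]$. Draw $i\sim p$ and $a\sim\pi$ independently, and call
\[
(f,b,w)=\bigl(A_{i,*}^\top/\sqrt{p_i},\ R_{a,*}^\top/\sqrt{\pi_a},\ U_{a,*}^\top/\sqrt{\pi_a}\bigr)
\]
an \emph{atom}. We have $\|f\|^2\le1$, $\|b\|^2\le2$ and $\|w\|^2\le32/\tau$. Moreover
\[
\E ff^\top=\Sigma,\qquad\E bb^\top=R^\top R,\qquad\E ww^\top=I,\qquad\E bw^\top=X .
\]
For a list $\cA$ of $c$ atoms, let $F,B,Q$ be the matrices with rows $f^\top/\sqrt c$, $b^\top/\sqrt c$ and $w^\top/\sqrt c$. For a column sample $T$, or for $T=I$, define
\[
\Omega(\cA,T)=BT(T^\top F^\top FT+\mu I)^{-1}T^\top B^\top,\qquad\phi(\cA,T)=Q^\top\Omega(\cA,T)Q .
\]
With $E=\binom{F}{B}$, the Woodbury identity gives
\begin{equation}\label{eq:schur}
\mu\bigl(I+\Omega(\cA,T)\bigr)=\Sc(ETT^\top E^\top+\mu I).
\end{equation}

Let $\bar E$ consist of the same scaled rows of $\bar A$, and let $q^\cA_j=\|\bar E_{*,j}\|^2/\|\bar E\|_F^2$. We can sample from $q^\cA$ by choosing a row of $\bar E$ and then an entry. Each sampled column, with its probability, costs $O(c)$ queries. Note that $\|\bar E\|_F^2\le3$.

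We write $\cA',\cA''$ for the two halves of $\cA$. We write $T',T''$ for the two halves of $T$, rescaled to be column samples, so that $TT^\top=\frac12(T'T'^\top+T''T''^\top)$.

\begin{mdframed}[frametitle={Algorithm 2: Multilevel Resolvent Estimation}]
Let $c_\beta=2^\beta\lceil C_1\ell^2/\tau\rceil$, $J=\lceil\log_2(\ell/\eta^2)\rceil$ and $N_\beta=\lceil4^{-\beta}\ell^3/\eta^4\rceil$. For $0\le\alpha\le\beta$, one copy of $\Delta_{\alpha,\beta}$ is generated as follows.
\begin{enumerate}
\item Draw a list $\cA$ of $c_\alpha$ independent atoms, and then a column sample $T$ of size $c_\beta$ from $q^\cA$.
\item Let $\psi(\cdot)=\phi(\cA,\cdot)$ if $\alpha=0$. Otherwise let $\psi(\cdot)=\phi(\cA,\cdot)-\frac12\phi(\cA',\cdot)-\frac12\phi(\cA'',\cdot)$.
\item Let $\Delta_{\alpha,\beta}=\psi(T)$ if $\beta=\alpha$. Otherwise let $\Delta_{\alpha,\beta}=\psi(T)-\frac12\psi(T')-\frac12\psi(T'')$.
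\end{enumerate}
\textbf{Output:} $\widehat\Phi_\mu$, the sum over $0\le\alpha\le\beta\le J$ of the mean of $N_\beta$ copies of $\Delta_{\alpha,\beta}$. All copies are independent.
\end{mdframed}

\begin{lemma}[The Differences Are Small]\label{lem:diff}
Let $\delta_\beta=2^{-\beta}(1+\beta/\ell)^2$. For all $0\le\alpha\le\beta$, we have $\|\Delta_{\alpha,\beta}\|=O(\tau^{-2})$ always, $\|\Delta_{\alpha,\beta}\|=O(\delta_\beta)$ with probability at least $1-\lambda^9$, and $\E\|\Delta_{\alpha,\beta}\|=O(\delta_\beta)$.
\end{lemma}
\begin{proof}
Let $\cB$ be $\cA$ or, if $\alpha\ge1$, one of its halves, and let $F,B,Q,E$ refer to $\cB$. Then $\|E_{*,j}\|^2\le6q_j^\cA$ for all $j$. So $\|BT\|_F^2\le6$ for every column sample from $q^\cA$, and also for $T=I$. Thus we always have
\begin{equation}\label{eq:crude}
\|\Omega(\cB,T)\|\le6/\tau,\qquad\|Q\|^2\le32/\tau,
\end{equation}
which proves the first claim.

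Put $\gamma=\kappa\sqrt{\delta_\beta}$. It is at most a small constant. Also $c_\beta\tau\gamma^2\ge C_1\kappa^2(\ell+\beta)^2$ and $\ln(c_\beta/\lambda)=O(\ell+\beta)$. We use two consequences of Lemma \ref{lem:ridge}.

\emph{The row event.} Except with probability $O((\lambda/c_\alpha)^{10})$, each $\cB$ satisfies $F^\top F+\mu I\approx_{1/2}\Sigma+\mu I$, $B^\top B+\mu I\approx_{1/2}R^\top R+\mu I$ and $Q^\top Q+I\approx_{1/2}2I$. By \eqref{eq:weak}, we then have $B^\top B\preceq O(1)(F^\top F+\mu I)$. So $\|\Omega(\cB,I)\|=O(1)$ and $\|Q\|^2\le2$.

\emph{The column event.} For any fixed $\cA$, except with probability $O((\lambda/c_\beta)^{10})$, each $\cB$ satisfies $ETT^\top E^\top+\mu I\approx_\gamma EE^\top+\mu I$. If $\beta>\alpha$, the same holds for $T'$ and $T''$. By \eqref{eq:schur}, we then have $I+\Omega(\cB,T)\approx_\gamma I+\Omega(\cB,I)$.

\emph{Case $\alpha=\beta=0$.} On these two events, $\|\Delta_{0,0}\|=\|\phi(\cA,T)\|=O(1)$.

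\emph{Case $\beta>\alpha$.} The matrix $ETT^\top E^\top+\mu I$ is the midpoint of the corresponding matrices for $T'$ and $T''$. On the column event, Lemma \ref{lem:mid} and \eqref{eq:schur} give
\[
\bigl\|\phi(\cB,T)-\tfrac12\phi(\cB,T')-\tfrac12\phi(\cB,T'')\bigr\|\le O(\gamma^2)\,\|Q\|^2\bigl(1+\|\Omega(\cB,I)\|\bigr).
\]
This is $O(\delta_\beta)$ if the row event holds, and $O(\delta_\beta\tau^{-2})$ otherwise. The matrix $\Delta_{\alpha,\beta}$ combines at most three such terms.

\emph{Case $\alpha=\beta\ge1$.} Take $\cB=\cA$ and $c=c_\beta$. Given $\cA$, each of the numbers $\|T^\top f\|^2$ and $\|T^\top b\|^2$ has mean at most $2$. It is a sum of $c$ independent terms in $[0,3]$, because $f_j^2,b_j^2\le3cq_j^\cA$. By the Chernoff bound, all $2c$ numbers are $O(\ell+\beta)$ except with probability $(\lambda/c)^{10}$.

Let $\Xi=T^\top F^\top FT+\mu I$, and attach to each atom the vector
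\[
y=(\Xi^{-1/2}T^\top f,\ \Xi^{-1/2}T^\top b,\ w)\in\R^{2c+r}.
\]
The three diagonal blocks of $\frac1c\sum_iy_iy_i^\top$ have norms at most $1$, $\|\Omega(\cA,T)\|$ and $\|Q\|^2$. So, except with probability $O((\lambda/c)^{10})$,
\begin{equation}\label{eq:y}
\max_i\|y_i\|^2=O\bigl((\ell+\beta)/\tau\bigr),\qquad\Bigl\|\frac1c\sum_iy_iy_i^\top\Bigr\|=O(1).
\end{equation}
Exchanging atoms $i$ and $i+c/2$ changes neither the joint law of $(\cA,T)$, nor $\Xi$, nor the event \eqref{eq:y}. Hence, given $T$ and the unordered pairs,
\[
Z=\frac1c\sum_{i\le c/2}\bigl(y_iy_i^\top-y_{i+c/2}y_{i+c/2}^\top\bigr)
\]
is a sum of fixed matrices with independent random signs. On \eqref{eq:y} its variance parameter is at most $\frac2{c^2}\bigl\|\sum_i\|y_i\|^2y_iy_i^\top\bigr\|=O((\ell+\beta)/(c\tau))$. By Lemma \ref{lem:hoeff}, $\|Z\|\le\gamma$ except with further probability $(\lambda/c)^{10}$.

Let $Y=\Xi^{-1/2}T^\top B^\top Q$. It is a block of $\frac1c\sum_iy_iy_i^\top$, so $\zeta:=2\|Y\|^2+1=O(1)$. In terms of the blocks of $Z$, put
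\[
K=\begin{pmatrix}I&Y\\Y^\top&\zeta I\end{pmatrix}\succeq\tfrac12I,\qquad
D=\begin{pmatrix}Z_{11}&Z_{23}\\Z_{32}&0\end{pmatrix}.
\]
Then $\Sc(K)$, $\Sc(K+D)$ and $\Sc(K-D)$ equal $\zeta I-\phi(\cB,T)$ for $\cB=\cA$, $\cA'$ and $\cA''$ respectively. Since $\|D\|\le2\gamma$, Lemma \ref{lem:mid} gives $\|\Delta_{\beta,\beta}\|=O(\gamma^2)=O(\delta_\beta)$.

This proves the second claim in every case. The failure events contribute at most $O(\delta_\beta\tau^{-2}\lambda^{10})+O(\tau^{-2}(\lambda/c_\beta)^{10})=O(\delta_\beta)$ to the expectation, which proves the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
\emph{Bias.} Fix $\alpha$ and $\cA$. The conditional expectations of $\Delta_{\alpha,\alpha},\dots,\Delta_{\alpha,\beta}$ telescope to $\E\,\psi(T)$ for a sample $T$ of size $c_\beta$. By the law of large numbers, \eqref{eq:schur} and \eqref{eq:crude}, this tends to $\psi(I)$ as $\beta\to\infty$. Next, the expectations of $\psi(I)$ over the levels $0,\dots,\alpha$ telescope to $\E\,\phi(\cA,I)$ for a list of $c_\alpha$ atoms. This tends to $\Phi_\mu$, since $F^\top F\to\Sigma$ and $B^\top Q\to X$. Therefore
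\[
\Phi_\mu=\sum_{0\le\alpha\le\beta}\E\,\Delta_{\alpha,\beta},
\]
and the series converges absolutely by Lemma \ref{lem:diff}. As $J=O(\ell)$, the terms with $\beta>J$ have total norm $O(\sum_{\beta>J}(\beta+1)\delta_\beta)=O(\ell2^{-J})=O(\eta^2)$.

\emph{Fluctuation.} For $\beta\le J$ we have $\delta_\beta=O(2^{-\beta})$. For the analysis, replace a copy by zero when it violates the $O(\delta_\beta)$ bound of Lemma \ref{lem:diff}. There are at most $\lambda^{-3}$ copies, so with probability at least $1-\lambda$ none is replaced. The replacement moves the expectation of the output by $O(J^2\tau^{-2}\lambda^9)=O(\eta^2)$. After centering, Lemma \ref{lem:hoeff} applies in dimension $r\le16/\lambda$ with
\[
\sigma^2=\sum_{\beta\le J}(\beta+1)\,\frac{O(4^{-\beta})}{N_\beta}=O(\eta^4/\ell).
\]
The deviation is thus $O(\eta^2)$ with probability at least $1-\lambda$.

\emph{Cost.} One copy of $\Delta_{\alpha,\beta}$ takes $O(c_\alpha c_\beta)$ queries and $\tO(c_\beta^\omega)$ time. Summing over $\alpha$ first, the number of queries is
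\[
O\Bigl(\sum_{\beta\le J}N_\beta c_\beta^2\Bigr)=O\bigl(J\ell^3c_0^2/\eta^4+c_J^2\bigr)=O(\ell^8/\lambda^2).
\]
Since $c_J=\tO(1/\lambda)$, the time is $\tO(\lambda^{-2}c_J^{\omega-2})=\tO(\lambda^{-\omega})$.
\end{proof}

\subsection{Query-Optimal Algorithm}

It remains to turn the subspace $\cZ$ into a nearly orthonormal basis. One more column sample suffices.

\begin{mdframed}[frametitle={Algorithm 3: Query-Optimal Low-Rank Approximation}]
\begin{enumerate}
\item Run Algorithm 1.
\item If $r\ge1$, run Algorithm 2 for $\mu=\tau$ and $\mu=2\tau$, and compute $z_1,\dots,z_{k'}$ as in Lemma \ref{lem:select}.
\item Let $W_0=[\,U_{4\tau},Uz_1,\dots,Uz_{k'}\,]$, so that $R^\top W_0$ is a basis of $\cZ$.
\item Draw a fresh column sample $T$ of size $s$ from $q$. Let $W_1=W_0(W_0^\top RTT^\top R^\top W_0)^{-1/2}$.
\end{enumerate}
\textbf{Output:} the matrix $W$, supported on the sampled rows, with $A^\top W=R^\top W_1$, padded with zero columns. If $\widehat\Phi_\tau$ or the matrix inverted in Step 4 is not positive definite, output $0$.
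\end{mdframed}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bounds on queries, time and rows follow from $s=O(\ell/\lambda)$ and Theorem \ref{thm:res}. With probability at least $1-5\lambda$, both \eqref{eq:weak} and the conclusion of Lemma \ref{lem:select} hold. Condition on this.

Let $Y$ be an orthonormal basis of $\cZ$, and let $\Gamma=Y^\top TT^\top Y$. Then $VV^\top=Y\Gamma^{-1}Y^\top$, so
\begin{equation}\label{eq:final}
\|A-AVV^\top\|_F^2=\|A-A\Pi_\cZ\|_F^2+\|AY(\Gamma-I)\Gamma^{-1}\|_F^2 .
\end{equation}
By \eqref{eq:G}, every unit vector in $\cZ$ equals $R^\top w$ with $\|w\|^2=O(1/\tau)$. Its $j$-th entry therefore has square $O(q_j/\tau)$. So $v_j=\Pi_\cZ e_j$ satisfies $\|v_j\|^2=\|Y_{j,*}\|^2=O(q_j/\tau)$. Lemma \ref{lem:ridge} with $\mu=1$ and $\gamma=1/4$ gives $\Gamma\succeq I/2$ with probability at least $1-\lambda$.

Next we show that $\|Av_j\|^2=O(q_j)$. Since $\cH\subseteq\cZ$, we have $U_{4\tau}^\top Rv_j=U_{4\tau}^\top Re_j$, which has squared norm at most $q_j$. By \eqref{eq:G}, $\|(I-U_{4\tau}U_{4\tau}^\top)Rv_j\|^2=O(\tau)\|v_j\|^2=O(q_j)$. So \eqref{eq:weak} gives $\|Av_j\|^2=O(\|Rv_j\|^2+\tau\|v_j\|^2)=O(q_j)$.

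The matrix $AY\Gamma$ is a mean of $s$ independent terms with expectation $AY$. Hence
\[
\E\|AY(\Gamma-I)\|_F^2\le\frac1s\sum_{j:\,q_j>0}\frac{\|Av_j\|^2\|Y_{j,*}\|^2}{q_j}=O(k/s)=O(k\lambda).
\]
By Markov's inequality, the last term of \eqref{eq:final} is $O(k\lambda)$ except with probability $\lambda+1/200$. Together with Lemma \ref{lem:select}, the additive error is $O(k\lambda)\le\eps$. The total failure probability is at most $6\lambda+1/200\le1/100$.
\end{proof}

\section{Lower Bound for Length-Squared Access}

Call $W\in\R^{m\times k}$ \emph{$\eps$-good} for $A$ if the projection $P$ onto $\range(A^\top W)$ satisfies $\|A-AP\|_F^2\le\|A-A_k\|_F^2+\eps\|A\|_F^2$. Every $W$ that satisfies \eqref{eq:goal} is $\eps$-good. The property depends only on $\range(W)$.

\begin{theorem}[Query Lower Bound]\label{thm:lower}
For every $k\ge1$ and $0<\eps\le1/800$ there are $m$ and $n$ with the following property. Suppose that a randomized, adaptive algorithm has length-squared access to both $A$ and $A^\top$, and outputs an $\eps$-good $W$ with probability at least $2/3$ for every $A\in\{\pm1\}^{m\times n}$. Then in the worst case it makes at least $k^2/(3200\eps^2)$ queries, and its output has at least $k/(80\eps)$ nonzero rows.
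\end{theorem}

\begin{definition}[Hard Distribution]
Let $\rho=4\eps$. Let $u_1,\dots,u_m,v_1,\dots,v_n$ be independent standard Gaussian vectors in $\R^k$. Given these, the entries $A_{ij}\in\{\pm1\}$ are independent with means $\sqrt\rho\,\sign\langle u_i,v_j\rangle$. In this section $U$ is the matrix with rows $u_i^\top$, and
\[
S=\E_v\bigl[\sign(Uv)\sign(Uv)^\top\bigr],\qquad v\sim N(0,I_k).
\]
\end{definition}

\begin{lemma}[Good Outputs Are Correlated]\label{lem:corr}
Let $m$ be large enough, and let $n$ be large enough in terms of $m$. With probability at least $0.98$, every $\eps$-good $W$ with at most $k$ orthonormal columns satisfies $\tr(W^\top SW)\ge k/(20\rho)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the Gram matrix of the vectors $u_i/\|u_i\|$. It has rank at most $k$ and trace $m$. By the law of large numbers we can choose $m\ge100k/\rho$ so that $\|\Gamma\|\le2m/k$ with probability at least $0.99$.

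Sheppard's formula gives $S_{ii'}=\frac2\pi\arcsin\Gamma_{ii'}$. By the power series of $\arcsin$, the matrix $S$ is a convex combination of the odd Hadamard powers of $\Gamma$, with weight $2/\pi$ on $\Gamma$ itself. By the Schur product theorem, each power is PSD and has norm at most $\|\Gamma\|$. So $S\succeq\frac2\pi\Gamma$ and $\|S\|\le2m/k$.

Given $U$, the columns of $A$ are independent with second moment $K=(1-\rho)I+\rho S$. Its top $k$ eigenvalues sum to at least $\frac2\pi\rho m$, and $\|K\|\le3\rho m/k$. Moreover $K\succeq I/2$ and $K^2\preceq K+\rho\|K\|S$. Hence
\[
e(K,W):=\tr\bigl((W^\top KW)^{-1}W^\top K^2W\bigr)\le k+\frac{6\rho^2m}{k}\tr(W^\top SW).
\]
Now $\|AP\|_F^2/n=e(AA^\top/n,W)$, and $\E\|AA^\top/n-K\|_F^2\le m^2/n$. The function $e(M,W)$ is uniformly continuous for $I/4\preceq M\preceq2mI$ and orthonormal $W$. So for large $n$, except with further probability $0.01$, all such $W$ satisfy
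\[
\frac{\|A_k\|_F^2-\|AP\|_F^2}{n}\ge\Bigl(\frac2\pi-0.02\Bigr)\rho m-k-\frac{6\rho^2m}{k}\tr(W^\top SW).
\]
If $W$ is $\eps$-good, the left side is at most $\eps m=\rho m/4$. Since $k\le0.01\rho m$, this forces $\frac{6\rho}{k}\tr(W^\top SW)\ge0.3$.
\end{proof}

\begin{lemma}[Correlation Costs Queries]\label{lem:info}
If an algorithm makes at most $N$ queries and outputs $W$ with at most $k$ orthonormal columns, then $\E\tr(W^\top SW)\le4\rho N/k+2k$.
\end{lemma}
\begin{proof}
On a sign matrix, norm queries return constants and sampling queries return uniform indices. After fixing all random choices, we may therefore assume that the algorithm is deterministic and reads exactly $N\le mn$ distinct entries.

Given the hidden vectors and the earlier answers, each answer is a sign with mean $\pm\sqrt\rho$. Its entropy is at least $\ln2-\rho$ nats. All answers together have entropy at most $N\ln2$. So the mutual information satisfies $I(U;W)\le\rho N$.

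Let $f(U,W)=\frac k4\tr(W^\top SW)$. If $O$ is a Haar-random orthogonal $k\times k$ matrix, then $f(U,W)=\frac14\E_O\|W^\top\sign(UO)\|_F^2$. For fixed $O$, the $k$ columns of $\sign(UO)$ are independent uniform sign vectors. For one such column $z$, a fixed $W$ and a standard Gaussian vector $g$,
\[
\E_ze^{\|W^\top z\|^2/4}=\E_g\E_ze^{\langle Wg,z\rangle/\sqrt2}\le\E_ge^{\|g\|^2/4}\le2^{k/2}.
\]
By Jensen's inequality, $\E_Ue^{f(U,W)}\le2^{k^2/2}$ for every fixed $W$. The Donsker--Varadhan inequality states that $\E f(U,W)\le I(U;W)+\ln\E e^{f(U',W)}$, where $U'$ is a copy of $U$ independent of $W$. Hence $\E f(U,W)\le\rho N+k^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Run the algorithm on the hard distribution, and replace its output by an orthonormal basis of its range. By Lemma \ref{lem:corr}, $\tr(W^\top SW)\ge k/(20\rho)$ with probability at least $0.6$. Lemma \ref{lem:info} then gives
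\[
0.03\,k/\rho\le4\rho N/k+2k .
\]
Since $\rho\le1/200$, it follows that $N\ge k^2/(200\rho^2)=k^2/(3200\eps^2)$.

Finally, $S$ is PSD with unit diagonal. So $\tr(W^\top SW)$ is at most the number of nonzero rows of $W$, and this number is at least $k/(80\eps)$ with probability at least $0.6$.
\end{proof}

\end{document}
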